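\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\divg}{div}

\title{A short proof of the small-mass limit for stationary solutions of
stochastic wave equations with state dependent friction}
\author{Claude}
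\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a stochastic damped wave equation with state-dependent friction and
multiplicative noise. Cerrai and Xie proved that, as the mass $\mu$ vanishes, the
position marginals of its invariant measures approach the unique invariant measure
of a quasilinear parabolic equation, in the Wasserstein distance of $H^{-1}$ and
weakly in $L^2$. We give a short, self-contained proof. It consists in averaging
one comparison inequality over a long time interval, and the same inequality also
constructs the solutions of the parabolic equation. Under the same hypotheses we
obtain a stronger conclusion: the Wasserstein distance associated with the $L^2$
norm is at most an explicit constant times $\sqrt\mu$.
\end{abstract}

\section{Introduction}

Let $\cO\subset\R^d$, $d\ge1$, be a bounded smooth domain. This paper concerns the
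stochastic wave equation
\begin{equation}\label{wave}
\mu\,\partial_t^2u_\mu=\Delta u_\mu-\gamma(u_\mu)\,\partial_tu_\mu+f(x,u_\mu)
+\sigma(u_\mu)\,\partial_tw^Q,\qquad u_\mu|_{\partial\cO}=0.
\end{equation}
It models an elastic medium of density $\mu>0$, driven by a random force and slowed
by a friction $\gamma$ that varies with the displacement. The Smoluchowski--Kramers
approximation replaces \eqref{wave}, for small $\mu$, by an equation of first order
in time.

On bounded time intervals, the approximation was justified by Cerrai and Freidlin
\cite{CF1,CF2} for constant friction (see \cite{BL} for rates), and by Cerrai and
Xi \cite{CXi} for variable friction. In the second case the limit contains a drift
induced by the noise, and reads
\begin{equation}\label{limit}
\gamma(u)\,\partial_tu=\Delta u+f(x,u)-\frac{\gamma'(u)}{2\gamma^2(u)}
\sum_{i=1}^\infty|\sigma(u)Qe_i|^2+\sigma(u)\,\partial_tw^Q,
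\qquad u|_{\partial\cO}=0.
\end{equation}

The convergence of invariant measures is a separate question. For constant
friction it was studied in \cite{CF1,CGH,Ng}, and in finite dimension rates are
given in \cite{MR,LLX}. For \eqref{wave} it was settled by Cerrai and Xie
\cite[Theorem 3.8]{CXie}. They showed that, if $\nu_\mu$ is invariant for
\eqref{wave} and $\nu$ is the unique invariant measure of \eqref{limit}, then the
first marginals $\Pi_1\nu_\mu$ satisfy
\begin{equation}\label{known}
\lim_{\mu\to0}\cW_{H^{-1}}(\Pi_1\nu_\mu,\nu)=0,\qquad\qquad
\Pi_1\nu_\mu\rightharpoonup\nu\ \text{ in }H:=L^2(\cO).
\end{equation}
Their proof follows the scheme of \cite{CGH}, which combines a Wasserstein
contraction for the limiting dynamics with a small-mass limit at a fixed time. The
contraction requires an auxiliary semigroup on $H^{-1}$. The fixed-time limit uses
uniform moments of $\nu_\mu$ and a delicate bound on the supremum of the energy,
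proved by contradiction. Equation \eqref{limit} itself is solved by a fourth-order
regularization and stochastic compactness.

\medskip

Here we prove the same theorem with none of these tools. Let $g$ be the primitive
of $\gamma$ with $g(0)=0$. Both \eqref{wave} and \eqref{limit} can be written as
\[
dp=[\Delta u+f(x,u)]\,dt+\sigma(u)\,dw^Q,\qquad p=g(u)+r,
\]
where $r=\mu\,\partial_tu_\mu$ for the first equation and $r=0$ for the second. If
the two equations are driven by the same noise, It\^o's formula in $H^{-1}$ gives,
for some $\kappa>0$,
\begin{equation}\label{idea}
\frac{d}{dt}\,\E\norm{p_\mu-p}_{H^{-1}}^2+\kappa\,\E\norm{u_\mu-u}_H^2
\le\frac{4\mu^2}{\kappa}\,\E\norm{\partial_tu_\mu}_H^2 .
\end{equation}
We average \eqref{idea} over $[0,T]$ and let $T\to\infty$, with $\mu$ fixed. The
first term drops out, and with it all dependence on the initial conditions. By the
energy balance, the mean of the right-hand side is of order $\mu$. Since invariant
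measures are unchanged by time averaging, this yields
\[
\cW_H(\Pi_1\nu_\mu,\nu)\le K\sqrt\mu,
\]
which contains both statements in \eqref{known}, and also the uniqueness of $\nu$.
Applied to two different masses, the same inequality shows that $u_\mu$ is a Cauchy
family, and so constructs the solution of \eqref{limit}.

Several ingredients are not ours. The variable $p$ and the conservative form of
\eqref{limit} come from \cite{CXi}, and monotonicity in $H^{-1}$ is classical
\cite{Br}. The two functionals in Lemma \ref{energy} are those of
\cite[Lemma 4.3]{CXie}. The It\^o computation behind \eqref{idea} appears in
\cite[Section 7.1]{CXie}, where the dissipative term is eventually discarded and
the estimate is read at a fixed time. Comparing invariant measures through time
averages along a coupling is a standard device, see e.g.\ \cite{HMS}. Our
contribution is to keep the dissipative term and to see that it replaces the rest
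of the argument. No result of \cite{CXi} or \cite{CXie} is used in the proofs,
which rely only on textbook material.

\section{Notations and assumptions}

Let $A$ be the Dirichlet Laplacian in $H$, and let $\{e_i\}$ be an orthonormal
basis with $Ae_i=-\alpha_ie_i$ and $0<\alpha_1\le\alpha_2\le\cdots$. The space
$H^1:=H^1_0(\cO)$ and its dual $H^{-1}$ carry the norms
$\norm{h}_{H^{\pm1}}^2=\sum_i\alpha_i^{\pm1}\inner{h,e_i}^2$. For $h\in H^1$ and
$k\in H$ we then have
\begin{equation}\label{poincare}
\alpha_1\norm{h}_H^2\le\norm{h}_{H^1}^2,\qquad
\alpha_1\norm{k}_{H^{-1}}^2\le\norm{k}_H^2,\qquad
\inner{Ah,k}_{H^{-1}}=-\inner{h,k}_H .
\end{equation}
We put $\cH:=H\times H^{-1}$ and $\cH_1:=H^1\times H$. The embeddings
$H^1\subset H$ and $\cH_1\subset\cH$ are compact. For $E=H$ or $E=H^{-1}$, the
Wasserstein distance between probability measures with finite first moments is
\[
\cW_E(\nu_1,\nu_2):=\sup\Big\{\Big|\int\varphi\,d\nu_1-\int\varphi\,d\nu_2\Big|\ :\
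|\varphi(h)-\varphi(k)|\le\norm{h-k}_E\ \text{ for all }h,k\in E\Big\}.
\]
The distance denoted by $\cW_\alpha$ in \cite{CXie} is $\cW_{H^{-1}}$.

\subsection{Assumptions}

The noise is $w^Q=\sum_iQe_i\,\beta_i$, where $Q$ is a bounded operator on $H$ and
the $\beta_i$ are independent Brownian motions on a stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. We
write $\mathcal L_2(E)$ for the Hilbert--Schmidt operators from the reproducing
kernel space $Q(H)$ into $E$. The following hypotheses are those of \cite{CXie},
and are in force throughout.

\begin{Hypothesis}\label{H1}
There are measurable functions $\sigma_i:\cO\times\R\to\R$ such that
$[\sigma(h)Qe_i](x)=\sigma_i(x,h(x))$ and, for all $x\in\cO$ and $y_1,y_2\in\R$,
\[
\sum_{i=1}^\infty|\sigma_i(x,y_1)-\sigma_i(x,y_2)|^2\le L_\sigma|y_1-y_2|^2,\qquad
\sigma_\infty:=\sup_{h\in H}\norm{\sigma(h)}_{\mathcal L_2(H)}<\infty .
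\]
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
$\gamma\in C^1_b(\R)$ and $0<\gamma_0\le\gamma\le\gamma_1$.
\end{Hypothesis}

\begin{Hypothesis}\label{H3}
$f:\cO\times\R\to\R$ is measurable, $f(\cdot,0)$ is bounded, and $f(x,\cdot)$ is
$L_f$-Lipschitz for every $x\in\cO$.
\end{Hypothesis}

\begin{Hypothesis}\label{H4}
$L_f+L_\sigma/(2\gamma_0)<\alpha_1\gamma_0/\gamma_1$.
\end{Hypothesis}

Since $\gamma_0\le\gamma_1$, Hypothesis \ref{H4} implies
\begin{equation}\label{kappa}
\kappa:=\gamma_0-\frac{\gamma_1L_f}{\alpha_1}-\frac{L_\sigma}{2\alpha_1}>0,
\end{equation}
and we need nothing more from it. In particular, $L_f<\alpha_1$.

We set $F(h):=f(\cdot,h(\cdot))$ and $g(y):=\int_0^y\gamma(s)\,ds$. Acting by
composition, $g$ and $g^{-1}$ are Lipschitz maps of $H$, and they map $H^1$ into
itself with linear growth. Moreover,
\begin{equation}\label{mono}
\inner{g(h)-g(k),h-k}_H\ge\gamma_0\norm{h-k}_H^2,\qquad
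\norm{g(h)-g(k)}_H\le\gamma_1\norm{h-k}_H .
\end{equation}
Finally, $\cX$ is the class of adapted processes that belong to
$L^2(\Omega;C([0,T];H)\cap L^2(0,T;H^1))$ for every $T>0$.

\section{The main result}

\subsection{The two equations}

With $v:=\partial_tu$, equation \eqref{wave} is the system
\begin{equation}\label{system}
du=v\,dt,\qquad \mu\,dv=[Au-\gamma(u)v+F(u)]\,dt+\sigma(u)\,dw^Q .
\end{equation}
The change of variables $(u,v)\mapsto(u,p):=(u,g(u)+\mu v)$ is bi-Lipschitz on
$\cH$ and on $\cH_1$. For solutions that are continuous in $\cH_1$, the ordinary
chain rule gives $\partial_tg(u)=\gamma(u)v$, so \eqref{system} is equivalent to
\begin{equation}\label{systemp}
du=\mu^{-1}[p-g(u)]\,dt,\qquad dp=[Au+F(u)]\,dt+\sigma(u)\,dw^Q .
\end{equation}

\begin{Lemma}\label{wp}
For every $\mu>0$ and every initial condition $\fz=(\fu,\fv)\in\cH$, system
\eqref{systemp} has a unique mild solution. The corresponding processes
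$(u^\fz_\mu,v^\fz_\mu)$ define a Feller semigroup $P^{\mu,\cH}_t$ on $\cH$. If
$\fz\in\cH_1$, then $(u^\fz_\mu,v^\fz_\mu)\in L^2(\Omega;C([0,T];\cH_1))$ for all
$T$, and \eqref{system} and \eqref{systemp} hold in $\cH$ in integral form.
\end{Lemma}

\begin{proof}
The operator $(u,p)\mapsto(p/\mu,Au)$, with domain $\cH_1$, generates the wave
group $S(t)$, which is strongly continuous on $\cH$ and on $\cH_1$. The remaining
coefficients, $B(u,p):=(-g(u)/\mu,F(u))$ and $\Sigma(u,p):=(0,\sigma(u))$, are
globally Lipschitz on $\cH$. For such equations Picard iteration converges to a
unique mild solution, which is a Markov process and is Lipschitz in mean square
with respect to the initial condition \cite[Chapters 7 and 9]{DZ}. This proves the
first two assertions.

On $\cH_1$ the map $B$ has linear growth, and $\Sigma$ is bounded in
$\mathcal L_2(\cH_1)$. So, if $\fz\in\cH_1$, the Picard iterates $\zeta_n$ satisfy
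\[
\E\norm{\zeta_{n+1}(t)}_{\cH_1}^2\le
C\Big(1+\int_0^t\E\norm{\zeta_n(s)}_{\cH_1}^2\,ds\Big),\qquad t\le T,
\]
with $C$ independent of $n$. By induction
$\E\norm{\zeta_n(t)}_{\cH_1}^2\le Ce^{Ct}$, and by Fatou's lemma the solution
$\zeta=(u,p)$ obeys the same bound. The formula
\[
\zeta(t)=S(t)\Big[\zeta(0)+\int_0^tS(-s)B(\zeta)\,ds
+\int_0^tS(-s)\Sigma(\zeta)\,dw^Q\Big]
\]
now shows that $\zeta\in L^2(\Omega;C([0,T];\cH_1))$. Since $\zeta$ lives in the
domain of the generator, it is a strong solution in $\cH$.
\end{proof}

The generalized solutions of \cite{CXie} are the limits in $\cH$ of solutions with
data in $\cH_1$. They therefore coincide with the mild ones, and $P^{\mu,\cH}_t$ is
the semigroup considered there.

As in \cite[Proposition 5.2]{CXie}, a solution of \eqref{limit} is a process
$u\in\cX$ that satisfies the equation, divided by $\gamma(u)$, in the sense of
distributions. By the chain rule (see Appendix \ref{app}), this holds if and only
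if
\begin{equation}\label{cons}
dg(u)=[Au+F(u)]\,dt+\sigma(u)\,dw^Q\qquad\text{in }H^{-1},
\end{equation}
and we work with \eqref{cons}. We write $u^\fu$ for the solution starting from
$\fu\in H$, and $P^H_t\varphi(\fu):=\E\,\varphi(u^\fu(t))$.

\subsection{Statement of the main result}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1} to \ref{H4}. Then \eqref{limit} has a unique solution
for every $\fu\in H$, and $P^H_t$ has a unique invariant measure $\nu$. For every
$\mu>0$ the semigroup $P^{\mu,\cH}_t$ has an invariant measure $\nu_\mu$ with
$\nu_\mu(\cH_1)=1$, and every such measure satisfies
\begin{equation}\label{rate}
\sqrt{\alpha_1}\ \cW_{H^{-1}}(\Pi_1\nu_\mu,\nu)\le\cW_H(\Pi_1\nu_\mu,\nu)
\le K\sqrt\mu,\qquad K:=\frac{\sigma_\infty}{\kappa}\sqrt{\frac2{\gamma_0}} .
\end{equation}
In particular, as $\mu\to0$, the measures $\Pi_1\nu_\mu$ converge to $\nu$ in
$\cW_{H^{-1}}$ and weakly in $H$.
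\end{Theorem}

The measures $\nu_\mu$ admitted here are exactly those of \cite[Section 7]{CXie}.
No moment condition is imposed on them.

\section{Some uniform bounds}

The whole proof rests on the next two lemmas. From now on, $c$ denotes constants
that do not depend on $\mu$, $T$ or the initial conditions.

\begin{Lemma}\label{energy}
Let $\mu,T>0$ and $\fz=(\fu,\fv)\in\cH_1$, and put
$N_\mu(\fz):=\norm{\fu}_H^2+\mu(1+\norm{\fu}_{H^1}^2)+\mu^2\norm{\fv}_H^2$. Then
\begin{align}
2\gamma_0\,\mu\int_0^T\E\norm{v^\fz_\mu}_H^2\,dt
&\le\sigma_\infty^2T+c\,N_\mu(\fz),\label{kinetic}\\
\int_0^T\E\norm{u^\fz_\mu}_{H^1}^2\,dt&\le c\,\big(T+N_\mu(\fz)\big).\label{potential}
\end{align}
\end{Lemma}

\begin{proof}
The function $\Lambda(h):=\int_\cO\int_0^{h(x)}f(x,s)\,ds\,dx$ is of class $C^1$ on
$H$, with gradient $F$, and $2|\Lambda(h)|\le L_f\norm{h}_H^2+c\norm{h}_H$. As
$L_f<\alpha_1$, there is a constant $c_0$ such that
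\[
0\le\Phi(h):=\norm{h}_{H^1}^2-2\Lambda(h)+c_0\le c\,(1+\norm{h}_{H^1}^2).
\]
We drop the indices $\mu$ and $\fz$. For $\theta\in\{0,1\}$, the process
$q:=\theta g(u)+\mu v$ satisfies
\[
dq=[Au+F(u)-(1-\theta)\gamma(u)v]\,dt+\sigma(u)\,dw^Q .
\]
Let $\pi_n$ be the projection onto the span of $e_1,\dots,e_n$. We apply It\^o's
formula to $\norm{\pi_nq}_H^2+\mu\norm{\pi_nu}_{H^1}^2-2\mu\Lambda(u)$ and take
expectations. The two terms $\pm2\mu\inner{A\pi_nu,\pi_nv}_H$ cancel. All the others
are bounded, uniformly in $n$, by a multiple of $1+\norm{(u,v)}_{\cH_1}^2$. Letting
$n\to\infty$, the terms $\pm2\mu\inner{F(u),v}_H$ cancel as well, and we get
\begin{multline*}
\E\big[\norm{q}_H^2+\mu\Phi(u)\big]_{t=0}^{t=T}
=\E\int_0^T\Big(\norm{\sigma(u)}_{\mathcal L_2(H)}^2
-2(1-\theta)\mu\inner{\gamma(u)v,v}_H\\
-2\theta\inner{\gamma(u)\nabla u,\nabla u}_H+2\theta\inner{F(u),g(u)}_H\Big)\,dt .
\end{multline*}
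The left-hand side is at least $-c\,N_\mu(\fz)$. For $\theta=0$ this gives
\eqref{kinetic}. For $\theta=1$ the integrand is at most
\[
\sigma_\infty^2-2\Big(\gamma_0-\frac{\gamma_1L_f}{\alpha_1}\Big)\norm{u}_{H^1}^2
+c\norm{u}_{H^1}\le c-\kappa\norm{u}_{H^1}^2,
\]
which gives \eqref{potential}.
\end{proof}

\begin{Lemma}\label{comparison}
For $j=1,2$, let $u_j\in\cX$, and let $r_j$ be adapted and in
$L^2(\Omega;C([0,T];H))$. Assume that $p_j:=g(u_j)+r_j$ satisfies
$dp_j=[Au_j+F(u_j)]\,dt+\sigma(u_j)\,dw^Q$ in $H^{-1}$. Then
\begin{multline}\label{comp}
\E\norm{p_1(T)-p_2(T)}_{H^{-1}}^2+\kappa\int_0^T\E\norm{u_1-u_2}_H^2\,dt\\
\le\E\norm{p_1(0)-p_2(0)}_{H^{-1}}^2+\frac4\kappa\int_0^T\E\norm{r_1-r_2}_H^2\,dt .
\end{multline}
\end{Lemma}

\begin{proof}
By It\^o's formula in $H^{-1}$ and \eqref{poincare}, the process
$\norm{p_1-p_2}_{H^{-1}}^2$ is a martingale plus the time integral of
\[
-2\inner{u_1-u_2,p_1-p_2}_H+2\inner{F(u_1)-F(u_2),p_1-p_2}_{H^{-1}}
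+\norm{\sigma(u_1)-\sigma(u_2)}_{\mathcal L_2(H^{-1})}^2 .
\]
Put $a:=\norm{u_1-u_2}_H$ and $b:=\norm{r_1-r_2}_H$. By \eqref{poincare},
\eqref{mono} and $L_f<\alpha_1$, this expression is at most
\[
-2\gamma_0a^2+2ab+\frac{2L_f}{\alpha_1}\,a\,(\gamma_1a+b)+\frac{L_\sigma}{\alpha_1}\,a^2
\le-2\kappa a^2+4ab\le-\kappa a^2+\frac4\kappa\,b^2 .
\]
Taking expectations, we obtain \eqref{comp}.
\end{proof}

Lemma \ref{comparison} applies to $(u_j,r_j)=(u^\fz_\mu,\mu v^\fz_\mu)$, for any
$\mu>0$ and $\fz\in\cH_1$, by \eqref{systemp}. It also applies to $(u,0)$, for any
solution $u$ of \eqref{cons}.

\section{The limiting equation}

This section shows that the objects in Theorem \ref{main} exist. We use the
following standard fact \cite[Theorem 4.2.5]{PR}. Let $X_0\in H$, and let $Y$ and
$Z$ be progressively measurable and square integrable on $\Omega\times(0,T)$, with
values in $H^{-1}$ and $\mathcal L_2(H)$ respectively. If
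$X(t)=X_0+\int_0^tY\,ds+\int_0^tZ\,dw^Q$ agrees almost everywhere with an element
of $L^2(\Omega\times(0,T);H^1)$, then $X\in L^2(\Omega;C([0,T];H))$.

\begin{Proposition}\label{exist}
For every $\fu\in H$, equation \eqref{cons} has a unique solution $u^\fu\in\cX$,
and
\begin{equation}\label{H1limit}
\int_0^T\E\norm{u^\fu}_{H^1}^2\,dt\le c\,(T+\norm{\fu}_H^2),\qquad T>0 .
\end{equation}
\end{Proposition}

\begin{proof}
Uniqueness is Lemma \ref{comparison} with $r_1=r_2=0$. For existence, let
$(u_\mu,v_\mu)$ be the solution of \eqref{system} starting from $(\fu_\mu,0)$,
where
\[
\fu_\mu:=\sum_{\alpha_i\le1/\mu}\inner{\fu,e_i}_H\,e_i .
\]
Then $\fu_\mu\to\fu$ in $H$ as $\mu\to0$, and
$N_\mu(\fu_\mu,0)\le2\norm{\fu}_H^2+\mu$. By \eqref{kinetic}, $\mu v_\mu\to0$ in
$L^2(\Omega\times(0,T);H)$. Lemma \ref{comparison}, applied to two different
masses, then shows that $u_\mu$ is Cauchy in that space. Its limit $u$ is
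progressively measurable, and satisfies \eqref{H1limit} by \eqref{potential} and
Fatou's lemma. Define
\[
\rho(t):=g(\fu)+\int_0^t[Au+F(u)]\,ds+\int_0^t\sigma(u)\,dw^Q .
\]
Testing the second equation of \eqref{systemp} against each $e_i$ and letting
$\mu\to0$, we find that $\rho=g(u)$ almost everywhere on $\Omega\times(0,T)$. In
particular $\rho\in L^2(\Omega\times(0,T);H^1)$, so $\rho\in\cX$ by the fact
recalled above. Hence $u^\fu:=g^{-1}(\rho)$ belongs to $\cX$, equals $u$ almost
everywhere, and solves \eqref{cons}.
\end{proof}

\begin{Proposition}\label{invariant}
$P^H_t$ is a Markov semigroup and has an invariant measure with finite second
moment. For every $\mu>0$, the semigroup $P^{\mu,\cH}_t$ has an invariant measure
$\nu_\mu$ with $\nu_\mu(\cH_1)=1$.
\end{Proposition}

\begin{proof}
Consider the continuous functions
$\varphi_k(h):=\exp(\mathrm i\inner{g(h),k}_H)$, for $k\in H^1$. Since $g$ is a
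homeomorphism of $H$ and $H^1$ is dense, they generate the Borel sets of $H$ and
determine its probability measures. For two solutions of \eqref{cons},
Lemma \ref{comparison} gives
\begin{equation}\label{feller}
\E|\varphi_k(u_1(t))-\varphi_k(u_2(t))|^2\le
c\,\norm{k}_{H^1}^2\,\E\norm{u_1(0)-u_2(0)}_H^2 .
\end{equation}
Thus $P^H_t\varphi_k$ is continuous, and by the monotone class theorem $P^H_t$
preserves bounded Borel functions. The Markov property follows in the usual way.
By construction, $u^\fu$ is a function of the noise alone. So the solution $u$
started at time $s$ from a finitely valued $\mathcal F_s$-measurable $\xi$
satisfies $\E[\varphi_k(u(s+t))\,|\,\mathcal F_s]=P^H_t\varphi_k(\xi)$, and
\eqref{feller} allows us to let $\xi\to u^\fu(s)$ in $L^2(\Omega;H)$.

We now use the Krylov--Bogoliubov argument. Let $\Gamma_T$ be the average over
$t\in[0,T]$ of the laws of $u^0(t)$. By \eqref{H1limit} we have
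$\int\norm{h}_{H^1}^2\,d\Gamma_T\le c$, so these measures are tight in $H$. A weak
limit point $\nu$, as $T\to\infty$, satisfies the same bound. Since
$|\int(P^H_t\varphi_k-\varphi_k)\,d\Gamma_T|\le2t/T$ and the integrand is bounded
and continuous, $\int P^H_t\varphi_k\,d\nu=\int\varphi_k\,d\nu$ for every $k$.
Hence $\nu$ is invariant.

For fixed $\mu$, Lemma \ref{energy} bounds the second moment in $\cH_1$ of the
averaged laws of $(u^0_\mu,v^0_\mu)$, uniformly for $T\ge1$. As $P^{\mu,\cH}_t$ is
Feller, the same argument in $\cH$ gives $\nu_\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\mu>0$. Let $\nu$ be any invariant measure of $P^H_t$, and let $\nu_\mu$ be
any invariant measure of $P^{\mu,\cH}_t$ with $\nu_\mu(\cH_1)=1$. For
$\fz\in\cH_1$ and $\fu\in H$, we apply Lemma \ref{comparison} to
$(u^\fz_\mu,\mu v^\fz_\mu)$ and $(u^\fu,0)$, divide by $\kappa T$, and use
\eqref{kinetic}. This gives
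\begin{equation}\label{average}
\limsup_{T\to\infty}\frac1T\int_0^T\E\norm{u^\fz_\mu-u^\fu}_H^2\,dt
\le\frac{4}{\kappa^2}\cdot\frac{\sigma_\infty^2\,\mu}{2\gamma_0}=K^2\mu .
\end{equation}
Let $\varphi:H\to\R$ be bounded and $1$-Lipschitz, and put
\[
D_T(\fz,\fu):=\frac1T\int_0^T
\E\big[\varphi(u^\fz_\mu(t))-\varphi(u^\fu(t))\big]\,dt .
\]
Then $|D_T|\le2\sup|\varphi|$. By \eqref{average} and the Cauchy--Schwarz
inequality, $\limsup_{T\to\infty}|D_T|\le K\sqrt\mu$ on $\cH_1\times H$. By
invariance, for every $T$,
\[
\int\varphi\,d(\Pi_1\nu_\mu)-\int\varphi\,d\nu
=\int_{\cH_1}\int_HD_T(\fz,\fu)\,\nu(d\fu)\,\nu_\mu(d\fz).
\]
Letting $T\to\infty$, Fatou's lemma yields
\begin{equation}\label{final}
\Big|\int\varphi\,d(\Pi_1\nu_\mu)-\int\varphi\,d\nu\Big|\le K\sqrt\mu .
\end{equation}

Bounded Lipschitz functions determine weak convergence, so \eqref{final} shows that
$\Pi_1\nu_\mu\rightharpoonup\nu$ in $H$ as $\mu\to0$. The measure $\nu$ was an
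arbitrary invariant measure, and weak limits are unique. Hence the measure of
Proposition \ref{invariant} is the only invariant measure of $P^H_t$.

Taking $\varphi=\norm{\cdot}_H\wedge n$ in \eqref{final}, we see that
$\Pi_1\nu_\mu$ has a finite first moment, because $\nu$ does. By truncation,
\eqref{final} therefore extends to all $1$-Lipschitz functions, that is,
$\cW_H(\Pi_1\nu_\mu,\nu)\le K\sqrt\mu$. The first inequality in \eqref{rate} holds
because, by \eqref{poincare}, a $1$-Lipschitz function on $H^{-1}$ is
$\alpha_1^{-1/2}$-Lipschitz on $H$. \qed

\appendix

\section{Equivalence of equations \eqref{limit} and \eqref{cons}}\label{app}

The equivalence is due to \cite{CXi}. For completeness we prove it, by the
mollification argument of \cite[Appendix A]{DHV}.

\begin{Lemma}\label{chain}
Let $X\in\cX$ satisfy $dX=(\divg a+b)\,dt+\sum_is_i\,d\beta_i$ in the sense of
distributions on $\cO$. Assume that the coefficients are progressively measurable,
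and that $|a|^2$, $b$ and $|s|^2:=\sum_is_i^2$ are integrable on
$\Omega\times(0,T)\times\cO$. If $\phi\in C^2(\R)$ has bounded first and second
derivatives, then, in the same sense,
\[
d\phi(X)=\Big[\divg(\phi'(X)a)-\phi''(X)\,a\cdot\nabla X+\phi'(X)\,b
+\tfrac12\phi''(X)|s|^2\Big]dt+\sum_i\phi'(X)s_i\,d\beta_i .
\]
\end{Lemma}

\begin{proof}
Fix $\psi\in C_0^\infty(\cO)$, and let a subscript $\epsilon$ denote convolution in
$x$ with a standard mollifier. For small $\epsilon$ and
$x\in\operatorname{supp}\psi$, the process $X_\epsilon(\cdot,x)$ is a real It\^o
process. We apply the scalar It\^o formula to it, multiply by $\psi(x)$, integrate
in $x$ by the stochastic Fubini theorem, and integrate by parts the term containing
$\divg a_\epsilon$. This gives the claimed identity, tested against $\psi$, for
$X_\epsilon$, $a_\epsilon$, $b_\epsilon$ and $s_\epsilon$.

On $\Omega\times(0,T)\times\operatorname{supp}\psi$, as $\epsilon\to0$, the
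functions $X_\epsilon$, $\nabla X_\epsilon$, $a_\epsilon$ and $s_\epsilon$ converge
in $L^2$, and $b_\epsilon$ converges in $L^1$. The factors $\phi'(X_\epsilon)$ and
$\phi''(X_\epsilon)$ are bounded and converge in measure. Hence the drift terms
converge in $L^1(\Omega)$, and the stochastic integrals converge by It\^o's
isometry. The left-hand side converges because $\phi$ is Lipschitz.
\end{proof}

Write $\sigma_i$ for $\sigma_i(\cdot,u)$. Divided by $\gamma(u)$, equation
\eqref{limit} reads
\begin{equation}\label{ito}
du=\Big[\divg\Big(\frac{\nabla u}{\gamma(u)}\Big)
+\frac{\gamma'(u)}{\gamma^2(u)}|\nabla u|^2+\frac{F(u)}{\gamma(u)}
-\frac{\gamma'(u)}{2\gamma^3(u)}\sum_i\sigma_i^2\Big]dt
+\sum_i\frac{\sigma_i}{\gamma(u)}\,d\beta_i .
\end{equation}
If $u\in\cX$ solves \eqref{cons}, we apply Lemma \ref{chain} with $X=g(u)$,
$a=\nabla u$ and $\phi=g^{-1}$. Since $\phi'(X)=1/\gamma(u)$ and
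$\phi''(X)=-\gamma'(u)/\gamma^3(u)$, we obtain \eqref{ito}. Conversely, if
$u\in\cX$ solves \eqref{ito}, we apply the lemma with $X=u$,
$a=\nabla u/\gamma(u)$ and $\phi=g$. All the terms containing $\gamma'$ cancel, and
we obtain \eqref{cons} in the sense of distributions. It then holds in $H^{-1}$,
because $C_0^\infty(\cO)$ is dense in $H^1$.

\begin{thebibliography}{99}

\bibitem{BL} C.-E.~Br\'ehier, Z.~Lei, {\em Strong and weak rates of convergence in
the Smoluchowski--Kramers approximation for stochastic partial differential
equations}, arXiv:2604.14752.

\bibitem{Br} H.~Brezis, {\em Monotonicity methods in Hilbert spaces and some
applications to nonlinear partial differential equations}, in Contributions to
Nonlinear Functional Analysis, Academic Press, 1971, pp.~101--156.

\bibitem{CF1} S.~Cerrai, M.~Freidlin, {\em On the Smoluchowski--Kramers
approximation for a system with an infinite number of degrees of freedom},
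Probability Theory and Related Fields 135 (2006), pp.~363--394.

\bibitem{CF2} S.~Cerrai, M.~Freidlin, {\em Smoluchowski--Kramers approximation for
a general class of SPDEs}, Journal of Evolution Equations 6 (2006), pp.~657--689.

\bibitem{CGH} S.~Cerrai, N.~Glatt-Holtz, {\em On the convergence of stationary
solutions in the Smoluchowski--Kramers approximation of infinite dimensional
systems}, Journal of Functional Analysis 278 (2020), 108421.

\bibitem{CXi} S.~Cerrai, G.~Xi, {\em A Smoluchowski--Kramers approximation for an
infinite dimensional system with state-dependent damping}, Annals of Probability 50
(2022), pp.~874--904.

\bibitem{CXie} S.~Cerrai, M.~Xie, {\em On the small-mass limit for stationary
solutions of stochastic wave equations with state dependent friction},
arXiv:2309.01549.

\bibitem{DZ} G.~Da~Prato, J.~Zabczyk, {\sc Stochastic equations in infinite
dimensions}, second edition, Cambridge University Press, 2014.

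\bibitem{DHV} A.~Debussche, M.~Hofmanov\'a, J.~Vovelle, {\em Degenerate parabolic
stochastic partial differential equations: quasilinear case}, Annals of Probability
44 (2016), pp.~1916--1955.

\bibitem{HMS} M.~Hairer, J.~C.~Mattingly, M.~Scheutzow, {\em Asymptotic coupling
and a general form of Harris' theorem with applications to stochastic delay
equations}, Probability Theory and Related Fields 149 (2011), pp.~223--259.

\bibitem{LLX} S.~Liu, W.~Liu, L.~Xu, {\em Long term convergence rate of
Smoluchowski--Kramers approximation by Stein's method}, arXiv:2602.00875.

\bibitem{MR} P.~Monmarch\'e, M.~Ramil, {\em Overdamped limit at stationarity for
non-equilibrium Langevin diffusions}, Electronic Communications in Probability 27
(2022), pp.~1--8.

\bibitem{Ng} H.~D.~Nguyen, {\em The small mass limit for long time statistics of a
stochastic nonlinear damped wave equation}, arXiv:2208.13287.

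\bibitem{PR} C.~Pr\'ev\^ot, M.~R\"ockner, {\sc A concise course on stochastic
partial differential equations}, Lecture Notes in Mathematics 1905, Springer, 2007.

\end{thebibliography}
\end{document}
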